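# MODEL-INDEPENDENT BOUNDS ON BEAUTY SUPPRESSION FROM CHARM SUPPRESSION IN THE QGP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calculations of collisional energy loss find that beauty is less suppressed than charm, but each assumes a particular interaction. We derive bounds in the heavy-quark limit that leave the interaction unspecified. Under two monotonicity conditions, the charm kinetic energy stays statistically below $r$ times the beauty kinetic energy plus an exponential kick of mean $(1+r)T_{\max}$, if it does so initially. This holds for $m_c/m_b\le r\le1$, for any opacity and for energy losses of any size, and the kick is optimal for $r<1$. It gives a lower bound on the beauty nuclear modification factor. For small fractional loss we find the exact range of beauty suppression that a given charm suppression allows. With arbitrary flow, beauty is bounded on both sides, to exponential accuracy, by charm in a plasma smaller by the factor $m_c/m_b$.

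## 1. Introduction

To a quark-gluon plasma (QGP), a heavy quark is a colour charge moving with some velocity. The momentum that the two exchange does not depend on the quark mass, which only decides how much the velocity changes. Charm and beauty therefore probe the same collision rates, and the suppression of one should restrict that of the other even if the rates are unknown.

Zapp, Ingelman, Rathsman and Stachel [1] simulated soft elastic scattering with a Gaussian distribution of the squared momentum transfer, tuned to pion data. Electrons from charm were suppressed enough, but those from beauty were not. They concluded that collisional loss cannot explain the full electron suppression, and that adding radiation would not help. Charm and beauty electrons have since been measured separately, and they show a mass ordering [2].

The theory of this ordering has remained tied to specific interactions. Kolevatov and Wiedemann [3] showed that it depends on the mass of the scattering centres and can be inverted. Horowitz [4] used it to distinguish weak from strong coupling. Ilic and Djordjevic [5] obtained the estimate $(1-R_b)/(1-R_c)\simeq(1-m_b/p_\perp)/(1-m_c/p_\perp)$ from one perturbative formula, to first order in the energy loss. A recent Monte Carlo study is Ref. [6].

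The most general framework is that of Rajagopal, Scheihing-Hitschfeld and Wiedemann. They derived a relation between energy loss and gain that holds in any field theory [7], and solved the resulting transport equation in a static, uniform, strongly coupled plasma [8]. Fluctuations are not Gaussian at weak coupling either [9,10], so a general comparison of the flavours cannot rest on drag and diffusion coefficients alone.

Here we take the relation of Ref. [7] as input and derive inequalities between charm and beauty yields for whole classes of rates. To our knowledge these inequalities are new. All results are analytic.

## 2. The Energy Loss Model

A quark of flavour $i=c,b$ has kinetic energy $K=E-m_i$ and velocity $v_i(K)$. We write $\theta=m_c/m_b$. The examples use $m_c=1.5$ GeV and $m_b=4.8$ GeV, as in Ref. [1].

The quark loses an energy $\omega>0$ at the rate $w(d\omega|v,t)$. It gains the same energy at the rate $e^{-\beta\omega}w(d\omega|v,t)$, where $1/\beta=T(t)\le T_{\max}$. Expectation values evolve with the generator

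$$
\mathcal L_i\varphi(K)=\int_0^\infty w(d\omega|v_i(K),t)\Big\{\varphi(K-\omega)-\varphi(K)+e^{-\beta\omega}\big[\varphi(K+\omega)-\varphi(K)\big]\Big\}. \tag{1}
$$

The flavour independence of $w$ and the factor $e^{-\beta\omega}$ hold at leading order in the heavy-quark expansion [7]. Recoil corrections to the rates are neglected. In this limit a quark at rest exchanges no energy, so $w=0$ for $K\le0$. Otherwise $w$ is arbitrary, with a bounded total rate.

Several terms of the form (1) with different temperatures may be added, since our inequalities for the rates are linear in $w$. A term with $T=0$ describes independent soft gluon emission, which depends on the mass through $m/E$ [11].

As in Ref. [1], the plasma has no transverse flow. This restriction is lifted in Theorem 3. Each production point and direction defines a history of $T$ and $w$, which we take to be the same for both flavours. This is exact in a transversely uniform plasma. In a finite one it neglects differences of order $1/\gamma^2$ in the distance travelled. The average over histories is written $\langle\cdots\rangle$.

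Let $N_i(K,t)$ be the number of quarks with kinetic energy above $K$. The nuclear modification factor of the yield above an energy $E$ is

$$
R_i^>(E)=\frac{N_i(E-m_i,t)}{N_i(E-m_i,0)} ,
$$

and $R_i$ denotes the usual differential ratio. At fixed velocity, Eq. (1) gives $\mathcal L e^{xK}=-\Phi(x)e^{xK}$ with

$$
\Phi(x)=\int_0^\infty w(d\omega)\,(1-e^{-x\omega})(1-e^{-(\beta-x)\omega}). \tag{2}
$$

This function is concave and symmetric about $x=\beta/2$.

Theorem 1 needs two conditions. Theorems 2 and 3 need neither.

**(A)** The rate of losses larger than $a$, $\Gamma(a,v)=\int_{\omega>a}w(d\omega|v,t)$, does not decrease with $v$.

**(B)** Between any two times, the probability that a charm quark ends above a given kinetic energy $z\ge0$ does not decrease with its starting energy.

We prove (A) below for elastic scattering with any energy-independent $d\sigma/dt$. Condition (B) is stochastic monotonicity [12]. It holds, for example, for velocity-independent rates and for diffusion in energy. In general it is an assumption.

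## 3. Results

We begin with a single scattering.

**Lemma.** *Let the quark scatter elastically and without recoil on a massless Boltzmann gas of density $n_g$. For any energy-independent $d\sigma/dQ^2$, where $Q^2$ is the invariant squared momentum transfer, the rates have the form (1) and satisfy (A).*

*Proof.* Let $\mathbf k,\mathbf k'$ be the gluon momenta before and after the collision, and put $\mathbf q=\mathbf k'-\mathbf k$ and $\omega=k'-k$. The collision rate is

$$
dW=\frac{n_g\beta^3}{8\pi^2}\,\frac{d^3k\,d^3k'}{kk'}\,e^{-\beta k}\,(k-\mathbf v\cdot\mathbf k)^2\,\delta(\omega-\mathbf v\cdot\mathbf q)\,\frac{d\sigma}{dQ^2}.
$$

Define $\zeta=\omega/q\in(-v,v)$ and $\bar k=(k+k')/2\ge q/2$. The measure, including the delta function, becomes $(4\pi^2/v)\,dq\,d\omega\,d\bar k$. The average of $(k-\mathbf v\cdot\mathbf k)^2$ over the azimuth about $\mathbf q$ is

$$
(1-\zeta^2)^2\bar k^2+\tfrac12(v^2-\zeta^2)(1-\zeta^2)(\bar k^2-q^2/4).
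$$

We integrate over $\bar k$ and use $Q^2=q^2(1-\zeta^2)$. With $\lambda=\beta Q/2$ and $h=\lambda/\sqrt{1-\zeta^2}$, this gives

$$
dW=n_g\,d\sigma\,\frac{d\zeta}{4v}\,e^{-h(1-\zeta)}\Big[\lambda^2+(1+h)(2+v^2-3\zeta^2)\Big],\qquad \omega=\frac{Q\zeta}{\sqrt{1-\zeta^2}}. \tag{3}
$$

The substitution $\zeta\to-\zeta$ multiplies this by $e^{-\beta\omega}$, as required.

At fixed $Q$ and for $\zeta>0$, the functions $\omega$, $h$ and $e^{-h(1-\zeta)}$ increase with $\zeta$ and do not depend on $v$. Hence $\Gamma$ is a sum of integrals of non-negative, non-decreasing functions of $\zeta$ against two measures on $[0,v]$, namely $d\zeta/v$ and $(2+v^2-3\zeta^2)\,d\zeta/v$. It suffices to check their masses above any $\zeta_0\le v$, which are

$$
1-\frac{\zeta_0}{v}\qquad\text{and}\qquad 2-\frac{\zeta_0(2+v^2-\zeta_0^2)}{v}.
$$

The first increases with $v$. The second has the derivative $\zeta_0[(2-\zeta_0^2)/v^2-1]\ge0$. ∎

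The Gaussian cross section of Ref. [1] is a special case, once recoil, the gluon mass and quantum statistics are neglected.

We now turn to multiple scattering. The difficulty is that charm also *gains* velocity more easily than beauty, so the two flavours cannot be ordered collision by collision. The main result shows that one thermal kick absorbs this effect, however many collisions occur.

**Theorem 1.** *Assume (A) and (B). Let $\theta\le r\le1$ and $K_0\ge0$, and let $\xi$ be exponentially distributed with mean*

$$
\tau=(1+r)\,T_{\max}.
$$

*Define the number of beauty quarks with $rK+K_0+\xi>z$,*

$$
\widetilde N_b(z,t)=\mathbb E_\xi\,N_b\Big(\frac{z-K_0-\xi}{r},\,t\Big).
$$

*If*

$$
N_c(z,t)\le\widetilde N_b(z,t)\qquad\text{for all }z\ge0 \tag{4}
$$

*holds at $t=0$, it holds at all later times. The initial spectra and their normalisations are otherwise arbitrary. For $r<1$ the statement is false for every smaller $\tau$.*

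*Proof.* The method combines generator comparison [13] with an intertwining kernel [14]. Put $s=1/\tau$, $\psi(K)=rK+K_0$ and $\Lambda\varphi(y)=\mathbb E_\xi\varphi(y+\xi)$. We first show that

$$
(\Lambda\mathcal L_c\varphi)(\psi(K))\le\mathcal L_b\big[(\Lambda\varphi)\circ\psi\big](K) \tag{5}
$$

when $\varphi$ is the indicator of $(z,\infty)$.

Fix $K$, and write $y=\psi(K)$ and $v_0=v_b(K)$. Since $r\ge\theta$ and $K_0\ge0$, every charm quark with kinetic energy at least $y$ has velocity at least $v_0$. Call the left side of (5) $J$. Let $J_0$ be the same expression with all rates evaluated at $v_0$.

*Step 1: $J\le J_0$.* The rate of gains larger than $a$ is

$$
\Gamma_-(a,v)=e^{-\beta a}\Gamma(a,v)-\beta\int_a^\infty d\omega\,e^{-\beta\omega}\,\Gamma(\omega,v). \tag{6}
$$

The function $\mathcal L_c\varphi(K')$ equals $\Gamma_-(z-K',v_c(K'))$ below $z$ and $-\Gamma(K'-z,v_c(K'))$ above $z$. For $K'\ge y$ define

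$$
\Delta(a,K')=\Gamma(a,v_c(K'))-\Gamma(a,v_0).
$$

By (A), $\Delta$ is non-negative and non-decreasing in $K'$.

If $y\ge z$, only losses contribute, and $J\le J_0$ follows at once. Otherwise put $\ell=z-y>0$. Equation (6) gives

$$
\begin{aligned}
\frac{J-J_0}{s\,e^{-s\ell}}={}&\int_0^\ell da\,e^{(s-\beta)a}\Delta(a,z-a)-\beta\int_0^\ell da\,e^{sa}\int_a^\infty d\omega\,e^{-\beta\omega}\Delta(\omega,z-a)\\
&-\int_0^\infty da\,e^{-sa}\Delta(a,z+a).
\end{aligned}
$$

In the double integral we keep only $\omega\le\ell$ and use $\Delta(\omega,z-a)\ge\Delta(\omega,z-\omega)$. After integrating over $a$ and using $\beta\ge s$, we find that the subtracted term is at least

$$
\int_0^\ell d\omega\,e^{-\beta\omega}(e^{s\omega}-1)\,\Delta(\omega,z-\omega).
$$

Therefore

$$
\frac{J-J_0}{s\,e^{-s\ell}}\le\int_0^\ell da\,\Big[e^{-\beta a}\Delta(a,z-a)-e^{-sa}\Delta(a,z+a)\Big]\le0 .
$$

*Step 2: $J_0$ does not exceed the right side of (5).* Let $\chi(y)=\Lambda\varphi(y)=\min(1,e^{s(y-z)})$, and define

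$$
I_\omega(a)=\chi(y-a)-\chi(y)+e^{-\beta\omega}\big[\chi(y+a)-\chi(y)\big].
$$

A generator with fixed rates commutes with $\Lambda$, so $J_0=\int w(d\omega|v_0)\,I_\omega(\omega)$. The right side of (5) is $\int w(d\omega|v_0)\,I_\omega(r\omega)$. The integrands differ by

$$
I_\omega(r\omega)-I_\omega(\omega)=\int_{y-\omega}^{y-r\omega}dy'\,\Big[\chi'(y')-e^{-\beta\omega}\chi'\big(y'+(1+r)\omega\big)\Big].
$$

This is non-negative, because $\chi'(y'+a)\le e^{sa}\chi'(y')$ for $a\ge0$ and $s(1+r)\le\beta$. Equation (5) follows.

*Step 3: evolution.* Let $\varphi_{t'}(K)$ be the probability that a charm quark with kinetic energy $K$ at time $t'$ is above $z\ge0$ at time $t$. It obeys $\partial_{t'}\varphi_{t'}=-\mathcal L_c\varphi_{t'}$ and vanishes for $K\le0$. By (B) it is a positive superposition of steps at non-negative thresholds, so (5) applies to it.

With $f_i$ the energy distributions, define

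$$
\Psi(t')=\int f_b(dK,t')\,(\Lambda\varphi_{t'})(\psi(K)).
$$

Its derivative is the $f_b$ average of the right side of (5) minus the left side, so $\Psi$ does not decrease. Using (4) at $t=0$,

$$
\widetilde N_b(z,t)=\Psi(t)\ge\Psi(0)\ge\int f_c(dK,0)\,\varphi_0(K)=N_c(z,t).
$$

The inequality is linear in the yields, so it survives the average over histories.

*Step 4: optimality.* Take velocity-independent rates with a single transfer size and $T=T_{\max}$. Start the quarks at $K_c=\psi(K_b)$, and let $K_b\to\infty$ so that the boundary $K=0$ is irrelevant. If (4) held with $\tau'<\tau$, comparing exponential moments would give

$$
e^{t[\Phi(rx)-\Phi(x)]}\le\frac1{1-x\tau'}\qquad\text{for }0<x<1/\tau'.
$$

Choose $\beta/(1+r)<x<\min(\beta,1/\tau')$. Then $\beta-x<rx<x$, and the strict concavity and symmetry of $\Phi$ give $\Phi(rx)>\Phi(x)$. The inequality fails at large $t$. ∎

To obtain nuclear modification factors we need production spectra. Reference [5] fits both flavours by $d\sigma/dp_\perp^2\propto(p_\perp^2+m^2)^{-3.5}$. This corresponds to $N_i=(m_i/E)^n$ with $n=5$.

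**Corollary.** *Assume (A), (B) and initial spectra $N_i=(m_i/E)^n$. Let*

$$
r_*\equiv\frac{m_c+T_{\max}}{m_b-T_{\max}}\le r\le1,\qquad E_\xi=\max(E+\tau-\xi,\;rm_b),
$$

*and set $R_b^>(m_b)=1$. Then for $E\ge rm_b$,*

$$
R_c^>(E)\le\mathbb E_\xi\Big[\Big(\frac{E}{E_\xi}\Big)^{n}R_b^>\Big(\frac{E_\xi}{r}\Big)\Big]+\Big(\frac E{m_c}\Big)^{n}e^{-(E+\tau-rm_b)/\tau}. \tag{7}
$$

*Proof.* Put $g(E)=(m_c/E)^n$, $E_1=rm_b$ and $E_0=E_1-\tau$. Choose $K_0=E_0-m_c$, which is non-negative because $r\ge r_*$. As the beauty sample take $g(E_1)$ times the produced spectrum, plus one quark at rest. At $t=0$, condition (4) then reads

$$
g(E)\le\mathbb E_\xi\,g(E_\xi)+\min\big(1,e^{-(E-E_0)/\tau}\big),\qquad E\ge m_c. \tag{8}
$$

For $E\le E_0$ this follows from $g\le1$. For $E>E_0$, let $\tilde g$ equal $g$ above $E_1$ and follow the tangent at $E_1$ below it. Since $\tilde g$ is convex and $\mathbb E\,\xi=\tau$, Jensen's inequality gives

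$$
\tilde g(E)\le\mathbb E_\xi\,\tilde g(E+\tau-\xi)=\mathbb E_\xi\,g(E_\xi)+\tau|g'(E_1)|\,e^{-(E-E_0)/\tau}.
$$

The difference $D=g-\tilde g$ is convex, non-negative and zero above $E_1$. Hence $D(E)\le D(E_0)\,e^{-(E-E_0)/\tau}$. Adding the two inequalities proves (8), because

$$
D(E_0)+\tau|g'(E_1)|=g(E_0)-g(E_1)\le1 .
$$

Now apply Theorem 1 and divide by $g(E)$. ∎

The kick enters Eq. (7) only at second order, since $\xi-\tau$ has zero mean. For constant $R_b^>$, the first term is $R_b^>$ times $1+n(n+1)\tau^2/2E^2+\dots$

As an example take $n=5$ and $T_{\max}=0.4$ GeV, so that $r_*=0.43$. For $r=r_*$ and $E=13$ GeV this factor is about 1.04, and the last term of (7) is about $10^{-4}$. Thus, if $R_b^>$ varies slowly,

$$
R_b^>(30\ \text{GeV})\gtrsim0.96\,R_c^>(13\ \text{GeV}).
$$

Larger values of $r$ give the corresponding bound for each charm threshold from 13 to 30 GeV.

We next drop (A) and (B) and ask for everything that charm suppression implies about beauty. This has a complete answer when the fractional energy loss is small. The velocity is then constant, and the spectrum is locally exponential with slope $x_i=-d\ln(dN_i/dE)/dE$. In this standard limit [15],

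$$
R_i=\Big\langle\exp\Big[-\int dt\,\Phi(x_i)\Big]\Big\rangle. \tag{9}
$$

At equal velocity both flavours follow the same trajectory and have the same function $\Phi$.

**Theorem 2.** *In the limit (9), let $T_{\min}\le T\le T_{\max}$ and $0<x_b,x_c<1/T_{\max}$. Define*

$$
\alpha(T)=\frac{x_b(1-x_bT)}{x_c(1-x_cT)},
$$

*and let $\alpha_-$ and $\alpha_+$ be the smallest and largest of $1$, $\alpha(T_{\min})$ and $\alpha(T_{\max})$. Then, at equal velocity,*

$$
R_c^{\,\alpha_+}\le R_b\le R_c^{\,\alpha_-}. \tag{10}
$$

*For any $0<R_c<1$, every value inside this interval is attained by some rates.*

*Proof.* With $Y=x(\beta-x)$, the integrand of (2) equals

$$
2e^{-\beta\omega/2}\Big[\cosh\frac{\beta\omega}2-\cosh\Big(\omega\sqrt{\beta^2/4-Y}\Big)\Big].
$$

It vanishes at $Y=0$. It is increasing and concave in $Y$, because $\cosh(\omega\sqrt p)$ is a power series in $p$ with positive coefficients. (A related parabolic bound is known for currents in Markov processes [16].)

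Hence $\Phi(x_b)/\Phi(x_c)$ lies between $1$ and $Y_b/Y_c=\alpha(T)$. For $T=0$ the same conclusion follows from the concavity of $1-e^{-x\omega}$. Since $\alpha$ is monotonic in $T$,

$$
\alpha_-\Phi(x_c)\le\Phi(x_b)\le\alpha_+\Phi(x_c)
$$

along every history. We integrate over time, exponentiate and average. Jensen's inequality, with $\alpha_-\le1\le\alpha_+$, gives (10).

Conversely, take a uniform plasma and a single transfer size $\omega_0$, with the rate adjusted to reproduce $R_c$. The ratio $\ln R_b/\ln R_c$ is continuous in $\omega_0$. It tends to $\alpha(T)$ as $\omega_0\to0$ and to $1$ as $\omega_0\to\infty$. Choosing $T=T_{\min}$ or $T_{\max}$ covers the interval. ∎

At high momentum one has $x_b<x_c$ and $x_b+x_c\le1/T_{\max}$, and (10) becomes

$$
R_c\le R_b\le R_c^{\,\alpha(T_{\min})}. \tag{11}
$$

For the spectra above with $\gamma=6$ and $T_{\min}=0.175$ GeV, the exponent is 0.34. An illustrative value $R_c=0.25$ then allows $0.25\le R_b\le0.62$. Soft radiation sets $T_{\min}=0$, which changes the exponent to $\theta=0.31$ and leaves the lower bound unchanged.

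Without (A), the rates at different velocities are independent, so charm data at other momenta cannot narrow this interval. In particular, where $R_c$ rises with momentum, some rates make beauty *more* suppressed than charm at equal momentum. The familiar ordering at equal momentum therefore needs an input such as (A), while the ordering (11) at equal velocity does not.

Finally we allow arbitrary flow, deflection and finite energy loss. At leading order in $T/m$, the probability of transferring momentum at the rate $\mathbf F$ during $dt$ is $\exp[-S(\mathbf F;\mathbf v,t,\mathbf X)\,dt]$. Here $S\ge0$ is flavour independent [7,8], and we evaluate it with the local temperature and flow at the position $\mathbf X$.

Let both flavours have the production spectrum $e^{-W(\mathbf u)}$ in $\mathbf u=\mathbf p/m$, as the power laws above do. For a given production point, the dominant path gives

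$$
-\ln R_i(\mathbf u)=\min\Big[W(\mathbf u(0))-W(\mathbf u)+\int dt\,S(-m_i\dot{\mathbf u};\mathbf v,t,\mathbf X)\Big],\qquad\dot{\mathbf X}=\mathbf v, \tag{12}
$$

where the minimum is over paths ending at $\mathbf u$. This is the path form of the Hamilton–Jacobi equation of Ref. [8]. It applies to steep spectra and omits non-exponential prefactors.

Let $R_c'$ be the charm result in a *reduced plasma*, with the same temperatures and flow velocities but all lengths and times multiplied by $\theta$.

**Theorem 3.** *To the accuracy of (12), for every $\mathbf u$,*

$$
R_b\le R_c'.
$$

*If the dominant charm paths have $W(\mathbf u(0))\ge W(\mathbf u)$, that is, if they lose energy overall, then also*

$$
R_b\ge(R_c')^{1/\theta}.
$$

*Proof.* Map a beauty path to the charm path $\mathbf u'(t)=\mathbf u(t/\theta)$, $\mathbf X'(t)=\theta\mathbf X(t/\theta)$. This map is one-to-one. At corresponding points the velocities and local media agree. The forces agree too, since $m_c/\theta=m_b$. The charm action $A$ is therefore $\theta$ times the beauty action. With $B=W(\mathbf u(0))-W(\mathbf u)$,

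$$
-\ln R_c'=\min(B+A),\qquad-\ln R_b=\min(B+A/\theta).
$$

The upper bound follows from $A\ge0$. On the charm minimiser, $B\ge0$ gives $B+A/\theta\le(B+A)/\theta$, which is the lower bound. Both survive the average over production points, the second by Jensen's inequality. ∎

Reference [8] noted that in a static, uniform plasma the mass can be scaled out by measuring time in units proportional to $m$. That scaling is an identity for spectra whose logarithm is proportional to the mass. For equal spectra in $\mathbf u$ it is replaced by the inequalities above, with $R_b=R_c'$ when fluctuations are absent.

For soft scattering the window is narrow. In the limit (9), with $x=x_c=x_b/\theta<1/T_{\max}$, the two exponents are $\int\Phi(\theta x)\,dt$ and $\theta\int\Phi(x)\,dt$. Let $F=\Phi'(0)$ be the mean loss rate and $\kappa=-\Phi''(0)$ the variance rate. Equation (2) gives $-\kappa\le\Phi''\le0$ on $[0,\beta]$. Hence $\Phi(\theta x)\le\theta xF$ and $\Phi(x)\ge xF-x^2\kappa/2$, so that

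$$
(R_c')^{1/(1-\eta)}\le R_b\le R_c',\qquad\eta=\max\frac{x\kappa}{2F}, \tag{13}
$$

provided $\eta<1$. Small transfers give $\kappa=2TF$ and $\eta=xT_{\max}$. For the example parameters at $\gamma=12$, charm in the reduced plasma then fixes $\ln R_b$ to about 15%.

The reduced plasma solves ideal hydrodynamics whenever the original one does, and its entropy per unit rapidity is smaller by $\theta^3\simeq0.03$. Starting from central Pb+Pb, this corresponds to about a dozen participants, within the range of O+O collisions. Viscosity and the formation time do not scale, so this identification is only a guide.

The bounds carry over to electrons if fragmentation takes place in vacuum. Then

$$
R_{b\to e}(p_\perp)=\int d\gamma\,\rho(\gamma|p_\perp)\,R_b(\gamma),
$$

where $\rho\ge0$ is the normalised distribution of parent quarks in p+p collisions. Theorems 2 and 3 can be inserted under the integral wherever their assumptions hold.

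The 5 GeV electrons studied in Ref. [1] come from beauty quarks of 7–10 GeV. Charm quarks of the same velocity have 2–3 GeV and are close to thermalisation. There the kick $\tau$ is not small and the slope condition of Theorem 2 is marginal, so we do not sharpen the numerical curve of Ref. [1]. Equation (7) becomes restrictive for beauty above roughly 20 GeV.

## 4. Conclusions

The weaker suppression of beauty, found in Ref. [1] for one cross section, follows from the velocity dependence of the rates and from detailed balance. Under conditions (A) and (B), Theorem 1 establishes it for any opacity, cooling history and size of the energy loss, with an optimal thermal correction. Adding soft radiation that respects these conditions cannot evade the bound. For small fractional loss, Theorem 2 gives the complete range of beauty suppression compatible with the charm data. Theorem 3 relates beauty in a large flowing system to charm in a small one.

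The results neglect recoil corrections to the rates and assume that hadronisation is unmodified. Within its stated regime, a violation of one of the bounds could not be repaired by retuning the strength of the interaction. It would show that one of the listed assumptions fails.

## References

1. K. Zapp, G. Ingelman, J. Rathsman and J. Stachel, *Heavy quark energy loss through soft QCD scattering in the QGP*, arXiv preprint (February 2007).
2. PHENIX Collaboration, arXiv:2203.17058.
3. R. Kolevatov and U. A. Wiedemann, arXiv:0812.0270.
4. W. A. Horowitz, arXiv:0710.0703.
5. B. Ilic and M. Djordjevic, arXiv:2203.06646.
6. J. Bobek and I. Karpenko, arXiv:2612.31218.
7. K. Rajagopal, B. Scheihing-Hitschfeld and U. A. Wiedemann, arXiv:2504.21139.
8. K. Rajagopal, B. Scheihing-Hitschfeld and U. A. Wiedemann, arXiv:2606.02693.
9. J. F. Du Plessis and B. Scheihing-Hitschfeld, arXiv:2604.21895.
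10. G. Jackson and S. Peigné, arXiv:2604.25997.
11. N. Armesto, A. Dainese, C. A. Salgado and U. A. Wiedemann, arXiv:hep-ph/0501225.
12. D. J. Daley, Z. Wahrscheinlichkeitstheorie verw. Geb. **10** (1968) 305.
13. W. A. Massey, Math. Oper. Res. **12** (1987) 350.
14. L. C. G. Rogers and J. W. Pitman, Ann. Probab. **9** (1981) 573.
15. R. Baier, Yu. L. Dokshitzer, A. H. Mueller and D. Schiff, JHEP **09** (2001) 033.
16. P. Pietzonka, A. C. Barato and U. Seifert, Phys. Rev. E **93** (2016) 052145.
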